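# Total Flow Time on a Constant Number of Machines via Short Guesses

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of minimizing the total flow time of $n$ jobs on $m=O(1)$ machines, with preemption but without migration. Bansal [5] gave a $(1+\epsilon)$-approximation with running time $n^{O(m\log n/\epsilon^2)}$. In polynomial time, no ratio better than $O(\log n)$ was known, even for two identical machines.

We improve both bounds, and our algorithms work for unrelated machines. We give a $(1+\epsilon)$-approximation with running time $n^{O\left(\frac m\epsilon\log\frac{\log n}{\epsilon}\right)}$, which is $n^{O(\log\log n)}$ for constant $m$ and $\epsilon$. For every constant $\gamma>0$, we also give a polynomial-time $O(\log^\gamma n)$-approximation. Whether the problem has a PTAS remains open.

Our algorithms follow the guessing framework that Li [11] developed for precedence constrained scheduling, in which each of logarithmically many scales is allowed only a short guess. Li shortens his guesses by discarding a few jobs, which is not possible for flow time. We instead postpone a few jobs, chosen so that the remaining volumes become round numbers.

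## 1 Introduction

Total flow time is a basic measure of service quality in scheduling. We are given $m$ machines and a set $J$ of $n$ jobs. Job $j$ has a release time $r_j$ and a processing time $p_{ij}\in(0,\infty]$ on machine $i$. Each job must be processed on a single machine, where it may be interrupted and resumed. If $j$ completes at time $C_j$, its *flow time* is $C_j-r_j$. The goal is to minimize $\sum_j (C_j-r_j)$.

On one machine, the shortest remaining processing time rule (SRPT) is optimal [12]. The difficulty therefore lies in assigning the jobs to machines. Flow time is the subject of the last of the ten open problems of Schuurman and Woeginger [13]. For identical machines, Leonardi and Raz [10] obtained an $O(\log n)$-approximation with migration, and Awerbuch, Azar, Leonardi and Regev [4] obtained this ratio without migration. For unrelated machines, Bansal and Kulkarni [6] gave an $O(\log^2 n)$-approximation. When $m$ is part of the input, the unrelated case is hard to approximate within $\Omega(\log P/\log\log P)$, where $P$ is the ratio between the extreme job sizes [9].

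For constant $m$, Bansal [5] gave an approximation scheme with running time $n^{O(m\log n/\epsilon^2)}$. Armbruster, Rohwedder and Wiese [3] later gave a quasi-polynomial scheme that also handles weights, $p$-norms and migration. Weighted flow time on a single machine now has a PTAS [2]. For our problem, however, we know of no scheme with exponent $o(\log n)$ and no polynomial-time algorithm with ratio $o(\log n)$, even on two identical machines. We obtain both.

**Theorem 1.1.** *For every $\epsilon\in(0,1/2]$, there is a $(1+\epsilon)$-approximation algorithm for preemptive total flow time without migration on $m$ unrelated machines, with running time $n^{O\left(\frac m\epsilon\log\frac{\log n}{\epsilon}\right)}$.*

**Theorem 1.2.** *For every $\gamma\in(0,1]$, the same problem has an $O(\log^\gamma n)$-approximation algorithm with running time $n^{O(m/\gamma)}$.*

Both algorithms are deterministic. The running times omit a factor polynomial in the input length, and no bound on the input numbers is assumed. These results fall short of a PTAS, and they do not give a constant ratio in polynomial time.

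### 1.1 Overview of Earlier Schemes

The schemes in [5] and [3] are dynamic programs that scan the jobs in order of release. Bansal's state describes the waiting jobs in each of logarithmically many size classes. The state in [3] describes the available capacity in each of logarithmically many future intervals. Both states consist of about $\log n$ numbers of about $\log n$ bits each.

These numbers cannot simply be rounded. Suppose a job finishes just before a long stream of tiny jobs saturates its machine. If we delay it by one unit, then one additional job waits for the whole stream. This can happen at logarithmically many nested scales at once, while the optimum keeps only $O(1)$ jobs waiting.

### 1.2 Our Techniques

Li [11] designed a $(1+\epsilon)$-approximation for the makespan of precedence constrained unit jobs with running time $n^{O_{m,\epsilon}(\log^3\log n)}$. His key observation is that a recursion with $\log n$ levels can afford to guess facts about the optimum at every level, as long as the guesses have few bits. We take three ingredients from his algorithm.

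- The recursion runs on a dyadic tree of time intervals.
- Jobs passed down to an interval $I$ are described only through windows whose endpoints lie on a grid of width $|I|/\mathrm{polylog}(n)$.
- The solution is modified slightly so that the quantities to be guessed become round numbers.

For the last step Li discards jobs, each of which adds one unit to the makespan. A discarded job has no such bounded cost for flow time, so we need another operation.

We give every job a deadline and pay for its flow time up to that deadline. The jobs that leave an interval unfinished fall into $O(\log n/\epsilon)$ deadline classes. For each class we record a bound on its number of jobs, and a bound on the volume due by its deadline. Suppose a class has at most $k$ jobs. Then its $h$ largest jobs hold at least an $h/k$ fraction of its volume. We can thus *postpone* these $h$ jobs to the next class, without knowing which jobs they are, and round the volume down.

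Postponing only relaxes constraints, so it never causes a missed deadline. It has a price, which we control as follows. The classes with the $O(\log\log n/\epsilon)$ latest deadlines are not rounded. A single job in the latest class then pays for one postponement in every rounded class. When two consecutive classes are far apart, we postpone fewer jobs and keep more bits, and these extra bits telescope. Each rounded class ends up with $O(\log\log n)$ bits on average. Finally, a job takes part in only $\log n$ rounds of postponement, one for each level of the tree.

Some other ingredients are known. Aligned, geometrically spaced deadlines come from Batra, Garg and Kumar [7] and from [3]. The random shift of the tree is due to Arora [1]. Rounding counts to powers of $1+\epsilon/\log n$ is used, for example, by Das and Mathieu [8].

## 2 Preliminaries

Logarithms have base 2 unless stated otherwise, $x^+=\max\{x,0\}$, and $n\ge2$. Both theorems follow from one trade-off.

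**Theorem 2.1.** *Let $1/\epsilon\in\{1,\dots,n\}$, and let $\alpha$ be a power of two with $2\le\alpha\le 2n$. There is a $(1+\epsilon)^2(1+2\alpha\epsilon)$-approximation algorithm with running time $n^{O(m\kappa)}$, where*
$$\kappa=\frac1\epsilon\left(1+\frac{\log\log n+\log(1/\epsilon)}{\log\alpha}\right).$$

By Appendix A, we may assume the following at the loss of one factor $1+\epsilon$. All finite processing times are positive integers, and the release times are distinct positive integers. There is a power $T$ of $\alpha$ with $2n\le T\le n^{O(1)}$ and
$$\max_j r_j+\sum_j\max\{p_{ij}:p_{ij}<\infty\}\le T/2 .$$
The algorithm will try every *shift* in $\{0,\dots,T/2-1\}$, which is added to all release times. After any shift, SRPT finishes every assignment by time $T$ and preempts only at integer times. *Slot* $t$ is the time interval $(t-1,t]$. Job $j$ may use the slots $t>r_j$.

**Global Parameters.** We set
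$$L=\log T,\quad \lambda=1+\frac1\epsilon,\quad \eta=\frac{\epsilon}{10L},\quad \Gamma=\{1,\alpha,\alpha^2,\dots,T\},\quad N=\lambda|\Gamma|.$$
Note that $(1+5\eta)^L\le \exp(1/2)<2$.

### 2.1 Dyadic Tree and Candidate Deadlines

We view $(s,e]$ as a set of integers. The dyadic tree has root $(0,T]$. A node $I=(s,e]$ with $|I|>1$ has children $(s,c]$ and $(c,e]$, where $c=(s+e)/2$. The *height* of $I$ is $\log|I|$. We let $J_I=\{j:r_j\in I\}$, so a leaf has at most one job.

For a time $t$ and a node $I=(s,e]$, define
$$G(t)=\{d\in(t,T]:\ \text{some } g\in\Gamma \text{ divides } d \text{ and has } d-t\le\lambda g\},$$
$$H(I)=\{d\in(s,e):\ \text{some } g\in\Gamma \text{ with } g\ge\eta|I| \text{ divides } d \text{ and has } d-s\le\lambda g\}.$$
The set $G(t)$ will contain the deadlines of jobs waiting at time $t$. The set $H(I)$ will contain the deadlines strictly inside $I$ of jobs released before $I$.

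### 2.2 A Helper Lemma

The following counting facts are proved in Appendix B.

**Lemma 2.2.**

- (a) $|G(t)|\le N$, and $G(t)\cap(t',T]\subseteq G(t')$ whenever $t\le t'$.
- (b) For $U>0$ and $\theta\in(0,1)$, at most $1+\lambda(1+\log_\alpha(\lambda/\theta))$ elements $d\in G(t)$ satisfy $\theta U<d-t\le U$.
- (c) $|H(I)|\le\lambda(1+\log_\alpha(1/\eta))$.

### 2.3 Organization of the Paper

Section 3 defines the states of the recursion and extracts deadlines from an optimum schedule. Section 4 gives two operations on states, merging and compressing. Section 5 presents the algorithm and its analysis.

## 3 States and Realizations

Fix a node $I=(s,e]$. On each machine, a state records how much time is left to jobs released before $I$, and how much work is passed on to the time after $I$.

**Definition 3.1.** A *reservation* for $I$ is a nondecreasing function $X:I\to\{0,\dots,T\}$. With the convention $X(s)=0$, it may increase only at points of $H(I)\cup\{e\}$.

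A *backlog* for $I$ is a pair $(k,V)$ of functions from $(e,T]$ to the nonnegative integers. The points $d$ with $k(d)>0$ are its *classes*, and they must lie in $G(e)$. The function $V$ is nondecreasing. With the convention $V(e)=0$, it may increase only at classes. The *weight* of the backlog is $\sum_d k(d)(d-e)$.

A *state* for $I$ consists of a reservation and a backlog for every machine.

**Definition 3.2.** A *realization* of a state gives each job $j\in J_I$ a machine and a deadline $d_j\in(r_j,T]$. It processes these jobs, possibly partially, on their machines in slots of $I$, respecting release times. On each machine, with reservation $X$ and backlog $(k,V)$, the following must hold.

- (R1) Every job with $d_j\le e$ is finished by time $d_j$.
- (R2) For every $d\in I$, at least $X(d)$ slots in $(s,d]$ are idle.
- (R3) For every $d>e$, at most $k(d)$ jobs have deadline $d$. The jobs with deadline at most $d$ have total unfinished volume at most $V(d)$ at time $e$.

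The *cost* of the realization is $\sum_{j\in J_I}(d_j-r_j)$.

At the root, a realization is a complete schedule whose total flow time is at most its cost.

### 3.1 Deadlines from the Optimum Solution

Fix an optimum schedule $\sigma^*$, with value $\mathrm{OPT}$ and completion times $C^*_j$. It moves with the shift and is used only in the analysis.

**Lemma 3.3.** *For some shift there are deadlines $d^*_j\ge C^*_j$ with the following properties.*

- (a) $\sum_j(d^*_j-r_j)\le(1+2\alpha\epsilon)\mathrm{OPT}$.
- (b) $d^*_j\in G(r_j)$ for every $j$.
- (c) If a node $I=(s,e]$ has $r_j\le s<C^*_j$ and $d^*_j<e$, then $d^*_j\in H(I)$.

*Proof.* Choose the shift uniformly at random. Let $F_j=C^*_j-r_j$, and let $A_j$ be the smallest node containing both $r_j$ and $C^*_j$. Let $g_j$ be the smallest element of $\Gamma$ that is at least $\max\{\epsilon F_j,\eta|A_j|\}$. Let $d^*_j$ be the smallest multiple of $g_j$ that is at least $C^*_j$.

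Since $g_j$ divides $T$, we have $d^*_j\le T$. Also $d^*_j-r_j\le F_j+g_j\le\lambda g_j$. This gives (b).

In the situation of (c), the node $I$ contains $C^*_j$ but not $r_j$. Hence $A_j\supsetneq I$ and $g_j\ge\eta|I|$. As $d^*_j-s\le d^*_j-r_j\le\lambda g_j$, we get (c).

For $\ell<L$, we have $|A_j|>2^\ell$ only if one of the $F_j$ integers $r_j,\dots,C^*_j-1$ is a multiple of $2^\ell$. This has probability at most $F_j/2^\ell$. So
$$\mathbb E|A_j|=1+\sum_{\ell=0}^{L-1}2^\ell\Pr\big[|A_j|>2^\ell\big]\le 1+LF_j\le 2LF_j .$$
If $g_j=1$ then $d^*_j=C^*_j$. Otherwise $d^*_j-C^*_j<g_j<\alpha(\epsilon F_j+\eta|A_j|)$. Thus $\mathbb E[d^*_j-C^*_j]\le2\alpha\epsilon F_j$, and (a) holds for some shift. ∎

We fix this shift for the analysis. For a node $I=(s,e]$ and a machine, we define two functions from the jobs that $\sigma^*$ places on that machine.

- For $d\in I$, $X^*_I(d)$ is the number of slots of $I$ used by jobs with $r_j\le s$ and $\min\{d^*_j,e\}\le d$.
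- For $d>e$, $V^*_I(d)$ is the unfinished volume at time $e$ of the jobs in $J_I$ with $d^*_j\le d$.

By Lemma 3.3(c), $X^*_I$ is a reservation. It is zero at the root.

## 4 Merging and Compressing States

Both operations act on each machine separately, so we describe them for one machine.

### 4.1 Merging

Let $I=(s,e]$ have midpoint $c$. Let $(X^{\mathsf L},k^{\mathsf L},V^{\mathsf L})$ and $(X^{\mathsf R},k^{\mathsf R},V^{\mathsf R})$ be the reservations and backlogs of its children. Let $X$ be a reservation for $I$. Let $Y\ge 0$ be an integer, which stands for the number of slots that the right child gives to jobs of the left child.

Put $U(d)=V^{\mathsf L}(d)$ for $c<d<e$, and $U(e)=Y$. We call these data *compatible* if

- (M1) $X(d)\le X^{\mathsf L}(d)$ for all $d\in(s,c]$,
- (M2) $V^{\mathsf L}(e)\le Y$, and
- (M3) $\big(X(d)-X^{\mathsf L}(c)\big)^++U(d)\le X^{\mathsf R}(d)$ for all $d\in(c,e]$.

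The *merged backlog* is then defined, for $d>e$, by
$$k(d)=k^{\mathsf L}(d)+k^{\mathsf R}(d),\qquad V(d)=\big(V^{\mathsf L}(d)-Y\big)^++V^{\mathsf R}(d).$$
By (M2) and Lemma 2.2(a), this is a backlog for $I$. Its weight is at most the sum of the children's weights.

**Lemma 4.1.** *If the data are compatible on every machine, then realizations of the two child states extend to a realization of the merged state. Its cost is the sum of their costs.*

*Proof.* Both terms on the left of (M3) are nondecreasing in $d$, and $(c,d]$ has at least $X^{\mathsf R}(d)$ idle slots. Scanning $d$ from left to right, we can therefore choose two disjoint sets of idle slots in $(c,e]$. For every $d\in(c,e]$, the first set has at least $(X(d)-X^{\mathsf L}(c))^+$ slots in $(c,d]$, and the second has at least $U(d)$.

We leave the first set idle. Together with (M1), this gives (R2).

In the second set we process the unfinished jobs of the left child, in order of deadline. These jobs are all released by time $c$. For $d\in(c,e]$, their volume with deadline at most $d$ is at most $V^{\mathsf L}(d)\le U(d)$, which gives (R1). For $d>e$, at most $(V^{\mathsf L}(d)-Y)^+$ of their volume with deadline at most $d$ remains at time $e$. This gives (R3). ∎

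### 4.2 Compressing

Let $(k,V)$ be a backlog for $I=(s,e]$ with classes $d_1<\dots<d_q$. Put $d_0=e$ and $u_a=d_a-e$. Let $q'$ be the number of indices $a\in\{1,\dots,q-1\}$ with $u_{a+1}\le(\eta/N)u_q$. These indices are $1,\dots,q'$. Let
$$\mathcal K=\{\lfloor(1+\eta)^x\rfloor: x=0,1,2,\dots\}.$$
Rounding a positive integer up to $\mathcal K$ multiplies it by at most $1+\eta$.

> **Algorithm 1:** $\mathsf{compress}(k,V)$
>
> 1. Set $\mathrm{fee}\gets0$.
> 2. For $a=1,\dots,q'$:
>    - (i) Let $v=V(d_a)-V(d_{a-1})$ and $h_a=\lceil\eta\,k(d_a)\,u_a/u_{a+1}\rceil$.
>    - (ii) Let $b_a$ be the largest integer with $2^{b_a}\le\max\{1,\ h_av/k(d_a)\}$.
>    - (iii) Round the value of $V$ on $[d_a,d_{a+1})$ down to a multiple of $2^{b_a}$.
>    - (iv) Add $h_a$ to $k(d_{a+1})$, and add $h_au_{a+1}$ to $\mathrm{fee}$.
> 3. Round every positive $k(d)$ up to $\mathcal K$. Return $(k,V)$ and $\mathrm{fee}$.

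We have $1\le h_a\le k(d_a)$. Step (iii) lowers $V(d_a)$ by at most $2^{b_a}-1\le h_av/k(d_a)\le v$. So $V$ stays nondecreasing, and the output is a backlog with the same classes. The procedure never increases $V$.

**Lemma 4.2.** *A realization of a state can be turned into a realization of the compressed state by changing only deadlines. Its cost grows by at most the fee.*

*Proof.* We show that each iteration preserves (R3). Let $R(d)$ be the actual unfinished volume at time $e$ of the jobs with deadline at most $d$. Among the jobs with deadline $d_a$, take the $h_a$ with the largest unfinished volume, or all of them if there are fewer. Change their deadline to $d_{a+1}$. This costs at most $h_a(d_{a+1}-d_a)\le h_au_{a+1}$. Step (iv) accounts for the added jobs in class $d_{a+1}$.

The function $R$ changes only on $[d_a,d_{a+1})$. Let $\phi=h_a/k(d_a)$. At most $k(d_a)$ jobs had deadline $d_a$, so the postponed jobs hold at least a $\phi$ fraction of the volume $R(d_a)-R(d_{a-1})$. The new value of $R$ on this interval is therefore at most
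$$\phi R(d_{a-1})+(1-\phi)R(d_a)\ \le\ \phi V(d_{a-1})+(1-\phi)V(d_a)\ =\ V(d_a)-\phi v .$$
This is at most the rounded value of $V(d_a)$. Step 3 only weakens (R3). Conditions (R1) and (R2) are not affected. ∎

**Lemma 4.3.** *If the input has weight $w$, then the fee is at most $3\eta w$ and the output has weight at most $(1+5\eta)w$.*

*Proof.* Let $f$ be the final fee. Step (iv) increases the weight by exactly the amount that it adds to the fee. So the weight before Step 3 is $w+f$.

The value $k(d_a)$ does not change between iteration $a$ and Step 3, and $h_au_{a+1}\le\eta k(d_a)u_a+u_{a+1}$. Since $q'\le N$ and $k(d_q)\ge1$, we have $\sum_{a\le q'}u_{a+1}\le\eta u_q\le\eta w$. Summing over $a$ gives
$$f\le\eta(w+f)+\eta w.$$
As $\eta\le1/10$, we get $f\le3\eta w$. The final weight is at most $(1+\eta)(1+3\eta)w\le(1+5\eta)w$. ∎

The next lemma is the source of the improved running time.

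**Lemma 4.4.** *Fix a node $I$. It has $T^{O(\kappa)}$ reservations. Over all inputs with $V\le T$, $\mathsf{compress}$ has $T^{O(\kappa)}$ distinct output backlogs of weight at most $2nT$.*

*Proof.* Recall that $L=\Theta(\log n)$. A reservation is determined by its values on $H(I)\cup\{e\}$. This set has $O(\kappa)$ points by Lemma 2.2(c), which gives the first claim.

We describe an output backlog in four steps.

1. The set of classes is a subset of $G(e)$, so it has at most $2^N$ possibilities. It determines $q'$ and the numbers $u_a$.

2. Each count lies in $\mathcal K$ and is at most $2nT$. So each has $O(L/\eta)$ possibilities.

3. Consider the classes $a\le q'$. Each $b_a$ lies in $\{0,\dots,L\}$. In iteration $a$ we have
$$v<2^{b_a+1}\,\frac{k(d_a)}{h_a}\le 2^{b_a+1}\,\frac{u_{a+1}}{\eta u_a}.$$
The final value of $V(d_a)$ is a multiple of $2^{b_a}$ between $V(d_{a-1})$ and $V(d_{a-1})+v$. Given $b_a$ and the final value of $V(d_{a-1})$, it thus has at most $3u_{a+1}/(\eta u_a)$ possibilities. The product over $a\le q'$ telescopes and is at most $(3/\eta)^NT$.

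4. Consider the classes $a>q'$. All but the first of them have $u_a>(\eta/N)u_q$. By Lemma 2.2(b), their number is at most $2+\lambda(1+\log_\alpha(\lambda N/\eta))=O(\kappa)$. Each of their $V$ values has at most $T+1$ possibilities.

The logarithm of the number of descriptions is $O(N\log(L/\eta)+\kappa L)$. Since $N\le2\lambda L/\log\alpha$ and $\log(L/\eta)=O(\log(L/\epsilon))$, this is $O(\kappa L)$. ∎

## 5 Construction of the Schedule

### 5.1 Recursive Algorithm

The procedure $\mathsf{schedule}(I,\mathbf X)$ receives a node and a tuple $\mathbf X$ with one reservation per machine. It returns a table of *entries*. An entry consists of one backlog per machine, a cost, and an assignment of $J_I$ to machines. For each tuple of backlogs, only the cheapest entry is kept. All calls are memoized.

> **Algorithm 2:** $\mathsf{schedule}(I=(s,e],\mathbf X)$
>
> 1. If $I$ is a leaf:
>    - If $X(e)>1$ on some machine, return the empty table.
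>    - If $J_I=\emptyset$, return one entry with zero backlogs and cost $0$.
>    - Otherwise let $J_I=\{j\}$. For every machine $i$ with $p_{ij}<\infty$ and every $d\in G(e)$, create an entry of cost $d-e$ that assigns $j$ to $i$. Its backlog on $i$ has the single class $d$, with $k(d)=1$ and $V(d)=p_{ij}$. Its other backlogs are zero. Return these entries.
> 2. Guess tuples $\mathbf X^{\mathsf L},\mathbf X^{\mathsf R}$ of reservations for the children, and a number $Y\in\{0,\dots,T\}$ for each machine. For every guess:
>    - Call $\mathsf{schedule}$ on the left child with $\mathbf X^{\mathsf L}$, and on the right child with $\mathbf X^{\mathsf R}$.
>    - For every pair of returned entries that is compatible on all machines, merge the backlogs and then compress them. Record the result with the union of the two assignments. Its cost is the sum of the two costs and the $m$ fees.
> 3. Return the table.

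The main algorithm calls $\mathsf{schedule}((0,T],\mathbf 0)$ for every shift. It takes the assignment of the cheapest entry found and runs SRPT on every machine.

### 5.2 Analysis of Correctness

**Lemma 5.1.** *For every entry of $\mathsf{schedule}(I,\mathbf X)$, the state formed by $\mathbf X$ and the entry's backlogs has a realization. This realization uses the entry's assignment and costs at most the entry's cost.*

*Proof.* At a leaf we keep the single slot idle on all machines. The job of the leaf, if there is one, gets the chosen machine and deadline. The induction step follows from Lemmas 4.1 and 4.2. ∎

We now show that correct guesses lead to a cheap entry. Let $\mathbf X^*_I$ be the tuple of the reservations $X^*_I$ over all machines, and let $D(I)=\sum_{j\in J_I}(d^*_j-r_j)$.

**Lemma 5.2.** *For a node $I$ of height $\ell$, the table $\mathsf{schedule}(I,\mathbf X^*_I)$ has an entry such that*

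- (a) $V\le V^*_I$ on every machine,
- (b) the total weight of its backlogs is at most $(1+5\eta)^\ell D(I)$, and
- (c) its cost is at most $(1+6\eta\ell)D(I)$.

*Proof.* We use induction on $\ell$. At a leaf we have $X^*_I(e)\le1$. If the leaf has a job $j$, we choose its machine in $\sigma^*$ and the deadline $d^*_j$. This is allowed by Lemma 3.3(b).

Now let $I=(s,e]$ have children $I_{\mathsf L}=(s,c]$ and $I_{\mathsf R}=(c,e]$. Consider the guess $\mathbf X^{\mathsf L}=\mathbf X^*_{I_{\mathsf L}}$ and $\mathbf X^{\mathsf R}=\mathbf X^*_{I_{\mathsf R}}$. On each machine, let $Y$ be the number of slots of $I_{\mathsf R}$ that $\sigma^*$ uses for jobs of $J_{I_{\mathsf L}}$. Take the two entries given by the induction hypothesis. We check compatibility on a fixed machine, with $X=X^*_I$.

For $d\le c$, every slot counted by $X^*_I(d)$ lies in $I_{\mathsf L}$ and is counted by $X^*_{I_{\mathsf L}}(d)$. This gives (M1).

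For $d\in(c,e]$, write $X^*_{I_{\mathsf R}}(d)=Z(d)+M(d)$. Here $Z(d)$ counts the slots of jobs with $r_j\le s$, and $M(d)$ counts those of jobs in $J_{I_{\mathsf L}}$. Of the slots counted by $X^*_I(d)$, at most $X^*_{I_{\mathsf L}}(c)$ lie in $I_{\mathsf L}$, and exactly $Z(d)$ lie in $I_{\mathsf R}$. Hence
$$\big(X(d)-X^{\mathsf L}(c)\big)^+\le Z(d).$$
The schedule $\sigma^*$ meets the deadlines $d^*_j$. So for $d<e$ we have $M(d)=V^*_{I_{\mathsf L}}(d)\ge V^{\mathsf L}(d)$. We also have $M(e)=Y\ge V^*_{I_{\mathsf L}}(e)\ge V^{\mathsf L}(e)$. This proves (M2) and (M3).

During $I_{\mathsf R}$, the schedule $\sigma^*$ processes exactly $Y$ units of the jobs in $J_{I_{\mathsf L}}$. So for $d>e$, the merged backlog satisfies
$$V(d)\le\big(V^*_{I_{\mathsf L}}(d)-Y\big)^++V^*_{I_{\mathsf R}}(d)\le V^*_I(d).$$
Compression does not increase $V$, so (a) holds.

The merged backlogs have total weight at most $(1+5\eta)^{\ell-1}D(I)\le2D(I)$. By Lemma 4.3, property (b) holds and the fees add up to at most $6\eta D(I)$. This gives (c). If the table keeps a cheaper entry with the same backlogs, that entry also satisfies (a)–(c). ∎

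### 5.3 Analysis of Running Time

**Lemma 5.3.** *The main algorithm runs in time $n^{O(m\kappa)}$.*

*Proof.* A leaf has at most $mN+1$ entries. Now consider a node $I$ of height $\ell\geq 1$. Every merged backlog has $V\le T$, since $V$ is at most the total processing time of the assigned jobs. By Lemma 4.3 and induction, every recorded backlog has weight at most $(1+5\eta)^\ell|J_I|T\le2nT$.

By Lemma 4.4, each table therefore has $T^{O(m\kappa)}$ entries. The same bound holds for the number of distinct calls at a node, and for the number of guesses in a call. There are fewer than $2T$ nodes and $T/2$ shifts, and $T=n^{O(1)}$. ∎

**Wrapping Up.** Take the shift from Lemma 3.3, and apply Lemma 5.2 at the root. We obtain an entry of cost at most
$$(1+6\eta L)(1+2\alpha\epsilon)\mathrm{OPT}\le(1+\epsilon)(1+2\alpha\epsilon)\mathrm{OPT}.$$
By Lemma 5.1 and the optimality of SRPT, the output schedule costs no more than this. With Lemma 5.3 and the factor $1+\epsilon$ from Appendix A, this proves Theorem 2.1.

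For Theorem 1.1, apply Theorem 2.1 with $\alpha=2$ and with $\epsilon'=1/\lceil10/\epsilon\rceil$ in place of $\epsilon$. The ratio is $(1+\epsilon')^2(1+4\epsilon')\le1+\epsilon$. If $1/\epsilon'>n$, we instead try all $m^n\le2^{m/\epsilon'}$ assignments.

For Theorem 1.2, take $\epsilon=1$, and let $\alpha$ be the power of two in $(\log^\gamma n,\,2\log^\gamma n]$. The ratio is $4(1+2\alpha)\le20\log^\gamma n$, and $\kappa=O(1/\gamma)$.

## A Simple Transformations

For an assignment $x$ of jobs to machines, let $f(x)$ be the total flow time when each machine runs SRPT. Let $Q=\max_j\min_ip_{ij}$. Then $\mathrm{OPT}\ge Q$. Placing every job on its fastest machine shows that $\mathrm{OPT}\le n^2Q$. So we may replace every $p_{ij}>n^2Q$ by $\infty$.

Number the jobs so that $r_1\le\dots\le r_n$. Let $\delta=\epsilon Q/(5n^2)$, and define
$$p'_{ij}=\lceil p_{ij}/\delta\rceil,\qquad r'_j=\lceil r_j/\delta\rceil+j .$$
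The new release times are distinct integers with $r_j/\delta\le r'_j\le r_j/\delta+n+1$. Let $f'$ be the objective of the new instance.

Take a schedule for the original instance, measured in units of $\delta$, and delay it by $n+1$. At the completion of each job, insert the job's additional processing, which is less than one unit, and push back the later work on its machine. This gives a schedule for the new instance in which each completion time has grown by at most $2n+1$. Conversely, any schedule for the new instance yields one for the original, in which each flow time is larger by at most $n+1$. Hence
$$f'(x)\le f(x)/\delta+3n^2,\qquad f(x)/\delta\le f'(x)+2n^2 .$$
A $\rho$-approximate assignment for $f'$ thus has $f(x)\le\rho(\mathrm{OPT}+5n^2\delta)\le\rho(1+\epsilon)\mathrm{OPT}$.

It remains to bound the time horizon. Let $S=\sum_j\max\{p'_{ij}:p'_{ij}<\infty\}$. Since $1/\epsilon\le n$, we have $S=O(n^6)$. Under SRPT, every job finishes within time $S$ of its release. So shrinking a gap of more than $S$ between consecutive release times down to $S$ changes no value $f'(x)$. We shrink all such gaps and translate the first release time to $1$. Then $\max_jr'_j+S\le nS+1$. We let $T$ be the smallest power of $\alpha$ that is at least $2(nS+1)$. Since $\alpha\le2n$, we have $T=n^{O(1)}$.

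## B Proof of the Helper Lemma

*Proof of Lemma 2.2.* For each $g\in\Gamma$, the interval $(t,t+\lambda g]$ contains exactly $\lambda$ multiples of $g$. This gives $|G(t)|\le N$. The inclusion in (a) holds because $d-t'\le d-t$.

For (b), each such $d$ is divisible by some $g\in\Gamma$ with $\lambda g\ge d-t>\theta U$. At most $1+\log_\alpha(\lambda/\theta)$ elements of $\Gamma$ lie in $(\theta U/\lambda,U]$, and each accounts for at most $\lambda$ values of $d$. Every remaining $d$ is a multiple of the smallest element of $\Gamma$ that exceeds $U$. The interval $(t,t+U]$ contains at most one such multiple.

For (c), no multiple of a power of two $g\ge|I|$ lies strictly between $s$ and $e$. So only the elements of $\Gamma$ in $[\eta|I|,|I|)$ matter. There are at most $1+\log_\alpha(1/\eta)$ of them, and each accounts for at most $\lambda$ points. ∎

## C Discussion

The factor $\log\log n$ in Theorem 1.1 has a single origin. A job can be affected at each of the $\log n$ levels of the tree, which forces $\eta=O(\epsilon/\log n)$. We pay for this three times: in the number of points where a reservation may increase, in the number of classes kept exact, and in the precision of the rounded classes. The last of these seems the hardest to remove, since a backlog can have logarithmically many classes that each hold many jobs and contribute equally to the cost. A PTAS, and even a constant-factor approximation in polynomial time, remain open for two machines without migration.
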